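\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\bm n}
\newcommand{\q}{\bm q}
\newcommand{\x}{\bm x}

\begin{document}

\title{Continuum limit and relativistic quantum scars of Haldane graphene billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the relativistic billiard that is realized by a Haldane graphene billiard (HGB) with curved boundary. Numerical studies of the stadium indicated that the scarred eigenstates of an HGB are those of the neutrino billiard (NB). We prove that, for every fixed onsite potential, the eigenvalues and eigenfunctions of an HGB near the Dirac point converge, as the lattice is refined, to those of a Dirac billiard (DB) whose boundary condition depends on the local direction of the edge. The boundary parameter follows from a difference equation on a half-line. It equals one for the NB. For the HGB it takes reciprocal values on opposite edges, and it tends to the cube root of its zigzag value when the edge direction approaches a zigzag direction. Consequently, a stadium HGB with ordinary zigzag sides has the same leading bouncing-ball term in its spectral density as the NB, although the two billiards have no eigenstate in common. For long stadia we prove that individual eigenstates are bouncing-ball scars and obtain their spinors. For the onsite potential used in the numerical studies, their squared overlap with the corresponding NB scars is asymptotically at most $0.60$.
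\end{abstract}
\maketitle

\section{Introduction}

We study analytically the eigenstates of Haldane graphene billiards (HGBs), in particular those of the stadium that are scarred~\cite{Heller} by bouncing-ball orbits (BBOs). These orbits run back and forth between the two straight sides. Their contribution to the spectral density of the nonrelativistic quantum billiard (NRQB) was derived in Ref.~\cite{Sieber}. Hassell~\cite{Hassell} proved that almost every stadium NRQB has eigenfunctions that do not equidistribute. Li and Zworski~\cite{LiZworski} recently obtained eigenfunctions that concentrate on the BBOs of almost every stretched stadium. The relativistic counterpart of the NRQB is the neutrino billiard (NB) of Berry and Mondragon~\cite{BM}. Its boundary condition (BC) is one member of a one-parameter family of confining BCs for the Dirac equation~\cite{BM,AB,Benguria}. We call the billiards of this family Dirac billiards (DBs).

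Graphene billiards (GBs) are cut from a honeycomb lattice and have two Dirac cones. Their scars have been interpreted as relativistic~\cite{Huang,Ge}. Nguyen and Dietz~\cite{ND} removed one cone by using the Haldane model~\cite{Haldane} at its critical point, and found that the resulting HGBs have the level statistics of NBs. Dietz, Nguyen and \v{C}ade\v{z}~\cite{DNC} then compared the four types of billiards numerically for the full and the quarter stadium. They concluded that the scarred states of the GB follow those of the NRQB, and that the scarred states of the HGB follow those of the NB.

To decide in which sense the last statement holds, one has to know which BC the lattice imposes. Akhmerov and Beenakker~\cite{AB} answered this question for periodic edges of graphene. The edge states of the Haldane and Kane--Mele models are known analytically for straight zigzag edges~\cite{Doh}. BCs for a single cone have also been obtained in continuum models with a Wilson mass~\cite{Araujo} or a mass wall~\cite{Beenakker,Moy}. A curved boundary, however, is incommensurate with the lattice at almost every point, and its atomic structure changes whenever the lattice is refined or shifted. We know of no earlier derivation of a BC for an HGB in this situation.

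In this article we prove that the HGB has a continuum limit for every value of the onsite potential, and that the limit is a DB which we identify (Theorem~\ref{T2} and Lemmas~\ref{L1} and~\ref{L2}). The result covers the full and the quarter stadium of any aspect ratio, and every eigenstate whose number, counted from the Dirac point, is fixed. It explains the agreement of the BBO wavenumbers of the HGB and the NB found in Ref.~\cite{DNC}, and shows that the agreement does not extend to the wave functions. For long stadia we also prove the existence of scarred eigenstates (Theorem~\ref{T1}). We treat the continuum billiards first and the lattice billiards afterwards.

\section{Neutrino and Dirac Billiards}

\subsection{Short review of the boundary conditions of NBs and DBs}

Let $\Omega$ be a bounded Lipschitz domain with arc length $s$, outward normal $\n=(\cos\alpha,\sin\alpha)$ and tangent $\bm t=(-\sin\alpha,\cos\alpha)$. We write $D=-i\bm\sigma\cdot\bm\nabla$, $\sigma_n=\bm\sigma\cdot\n$ and $\sigma_t=\bm\sigma\cdot\bm t$, so that $\sigma_z\sigma_n=i\sigma_t$. A spinor with $\psi,D\psi\in L^2(\Omega)$ has the boundary value $u\in L^2(\partial\Omega)$ if
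\begin{equation}
\langle D\varphi,\psi\rangle-\langle\varphi,D\psi\rangle=i\oint\varphi^\dagger\sigma_nu\,ds
\label{Green}
\end{equation}
for all smooth $\varphi$. Given a positive function $\beta(s)$, the Hamiltonian $D_\beta$ of the DB is $D$ acting on the spinors whose boundary value obeys
\begin{equation}
u_2=i\beta e^{i\alpha}u_1 .
\label{BC}
\end{equation}
The NB is the case $\beta\equiv1$. A vector $u\neq0$ obeys Eq.~\eqref{BC} for some $\beta>0$ exactly if $u^\dagger\sigma_nu=0$ and $u^\dagger\sigma_tu>0$. In that case $u^\dagger\sigma_tu=2\beta|u|^2/(1+\beta^2)$.

Equation~\eqref{Green} remains valid if $\varphi$ too merely has an $L^2$ boundary value. Indeed, $\psi$, extended by zero, is the convolution of the Cauchy kernel with $1_\Omega D\psi+i\sigma_nu\,\delta_{\partial\Omega}$. The first part is locally in $H^1$. The second is a Cauchy integral with $L^2$ density on a Lipschitz curve. It therefore has a square-integrable nontangential maximal function, and nontangential limits that obey Plemelj's formula~\cite{CMM}. So $\psi$ tends to $u$, and Gauss's theorem applies. In particular $D_\beta$ is symmetric, with no smoothness assumption on $\beta$.

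\subsection{Scarred eigenstates of the stadium DB}
\label{SecDB}

We take the width of the stadium as the unit of length, so that its rectangular part is $0<x<\ell$, $0<y<1$. We assume that the straight sides have \emph{reciprocal} parameters, $\beta=\tan\theta$ at $y=0$ and $\beta=\cot\theta$ at $y=1$, and put $c=\cos2\theta\in(-1,1)$. On the semicircles $\beta$ may be any function, independent of $\ell$, for which $D_\beta$ is self-adjoint with compact resolvent. This holds for the NB~\cite{Pankrashkin}, where $c=0$, and by Theorem~\ref{T2} for the limit of the HGB.

In the infinite strip, let $D(p)$ be the transverse operator at longitudinal momentum $p$. With $q^2=k^2-p^2$, the solution of $D(p)\chi=k\chi$ that obeys the BC at $y=0$ is
\begin{equation}
\chi\propto\begin{pmatrix}1\\ \tan\theta\end{pmatrix}\cos qy+\begin{pmatrix}k\tan\theta-p\\ p\tan\theta-k\end{pmatrix}\frac{\sin qy}{q}.
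\label{chi}
\end{equation}
The BC at $y=1$ gives
\begin{equation}
q\cot q=cp ,
\label{sec}
\end{equation}
a case of the channel equation of Ref.~\cite{Beenakker}. If instead both sides have $\beta=\tan\theta$, Eq.~\eqref{chi} gives at $p=0$
\begin{equation}
k=n\pi+2\theta,\qquad n\in\mathbb Z .
\label{equal}
\end{equation}

In the semiclassical approach of Ref.~\cite{Sieber}, the BBO term is the oscillating part of the number of states of a piece of the strip of length $\ell$. Equation~\eqref{sec} says that $\nu=[q+\arctan(cp/q)]/\pi-1/2$ is an integer. Poisson summation and stationary phase at $p=0$ then give, to leading order in $k$,
\begin{equation}
N_{bbo}(k)=\frac{\ell}{2\pi}\sum_{m\ge1}\int_{-k}^k\frac{\sin2\pi m\nu}{\pi m}\,dp
\simeq\frac{\ell}{2\pi}\sqrt{\frac k\pi}\sum_{m\ge1}m^{-3/2}\cos\Big(2mk-m\pi-\frac{3\pi}4\Big).
\label{Nbbo}
\end{equation}
The parameter $c$ has dropped out, because the arctangent vanishes at the stationary point. Equation~\eqref{Nbbo} is the NB formula used in Ref.~\cite{DNC}, but it holds for every reciprocal pair.

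To describe the eigenstates we need the bands of the strip. By Eq.~\eqref{sec}, $q^2$ is an eigenvalue $\lambda_j(p)$ of $-f''$ with $f(0)=0$, $f'(1)=cpf(1)$. Thus $\lambda_0<\pi^2$ and $j^2\pi^2<\lambda_j<(j+1)^2\pi^2$ for $j\geq1$. For normalized $f$ we have $\lambda_j'=-cf(1)^2$, which is uniformly bounded where $\lambda_j\ge0$. A negative eigenvalue $-\varkappa^2$ obeys $\varkappa\coth\varkappa=cp$. Hence $k^2\ge(1-c^2)p^2$ on all bands, and $\varkappa=cp$ up to exponentially small terms when $cp$ is large.

Let $k_j=(p^2+\lambda_j)^{1/2}$, fix a large integer $n$, and put $\mu=(n+\frac12)\pi$. For bounded $p$, Eq.~\eqref{sec} yields $k_n^2=\mu^2-c^2+(p-c)^2+O(n^{-2})$, and the expansion may be differentiated. So $k_n$ has a single critical point, a nondegenerate minimum. Its value, position and normalized spinor are
\begin{equation}
k_*=\mu-\frac{c^2}{2\mu}+O(n^{-3}),\qquad p_*=c+O(n^{-2}),\qquad
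\chi_*=\begin{pmatrix}\cos(\mu y-\theta)\\-\sin(\mu y-\theta)\end{pmatrix}+O(n^{-1}).
\label{star}
\end{equation}
The bands $j>n$ lie above $k_*$. The bands $j<n$ reach $k_*$ at finitely many momenta, which we call fast. These obey $p^2\ge k_*^2-n^2\pi^2\simeq n\pi^2$. By the bounds above, their velocities $dk/dp$ are nonzero and have the sign of $p$.

\begin{theorem}\label{T1}
For every sufficiently large $n$ there are $T>1$ and a set of lengths $\ell$ of density one with the following property. For $\ell$ in this set, $D_\beta$ has an eigenvalue in $I_\ell=(k_*+\ell^{-2},k_*+T\ell^{-2})$. Every normalized eigenspinor with eigenvalue in $I_\ell$ satisfies
\begin{equation}
\big\|\psi-1_{0<x<\ell}\,A(x)e^{ip_*x}\chi_*(y)\big\|\to0\qquad(\ell\to\infty),
\label{scar}
\end{equation}
where the envelope $A$ is a combination of two plane waves with wavenumbers $O(1/\ell)$.
\end{theorem}

\begin{proof}
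We treat the two ends as scatterers, as is usual for long waveguides~\cite{Grieser}.

\emph{Existence of an eigenvalue.} Let $\chi',\chi'',k''$ be derivatives with respect to $p$ at $p_*$, and let $P=-i\partial_x$. For $\Psi=e^{ip_*x}(\chi_*+\chi'P+\frac12\chi''P^2)A$, the Taylor expansion of $D(p)\chi=k_n\chi$ gives
\[
(D-k_*)\Psi=\tfrac12e^{ip_*x}\big(k''\chi_*P^2+\sigma_x\chi''P^3\big)A .
\]
Take $A=e^{i\Lambda x/\ell}A_0(x/\ell)$ with a fixed nonzero $A_0\in C_c^\infty(0,1)$. Then $\Psi$ is a quasimode at $k_*+k''\Lambda^2/2\ell^2$ with error $(C\Lambda+o(1))\ell^{-2}$. We fix $\Lambda$ large and put $T=k''\Lambda^2$.

\emph{Decomposition into waves.} Let $\psi$ have eigenvalue $k\in I_\ell$. Let $\vartheta(x)$ be a cutoff supported in $(0,\ell)$ and equal to one on $[1,\ell-1]$. In the strip, $(D-k)\vartheta\psi=g_L+g_R$, with sources supported in the two unit intervals at the ends. Choose $\gamma>0$ so small that $(D(p)-k_*)^{-1}$ has only real poles in $|\mathrm{Im}\,p|\le\gamma$. This is possible because $k^2\ge(1-c^2)p^2$ bounds the resolvent for large $|\mathrm{Re}\,p|$. For $k\in I_\ell$ the poles in this region are the fast momenta $p_j$ and two real momenta $p_\pm=p_*+O(1/\ell)$, with $(p_+-p_-)\ell$ bounded below.

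We invert the Fourier transform on $\mathrm{Im}\,p=-\gamma$, and move the contour of the $g_L$ term to $\mathrm{Im}\,p=\gamma$. For $1<x<\ell-1$ this gives
\begin{equation}
\psi=\sum_ja_je^{ip_jx}\chi_j+\sum_\pm a_\pm e^{ip_\pm x}\chi_\pm+\rho_L+\rho_R ,
\label{waves}
\end{equation}
with normalized transverse spinors, $\|e^{\gamma x}\rho_L\|\le C\|g_L\|$ and $\|e^{\gamma(\ell-x)}\rho_R\|\le C\|g_R\|$.

Let $a$ be the vector of all amplitudes. We normalize $\psi$ so that $|a|$ and the norm of $\psi$ outside $1<x<\ell-1$ add up to one. Then $\psi$ has bounded norm on every section of unit length. Cutoffs of $\psi$ near an end are bounded in the graph norm of $D_\beta$ for a stadium of fixed length, and hence precompact. Along a subsequence of any sequence $\ell\to\infty$, therefore, $\psi$ converges near each end to a solution of the half-infinite problem at $k_*$. The limit consists of fast waves, a multiple of $e^{ip_*x}\chi_*$, and an exponentially decaying remainder.

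\emph{The amplitudes do not tend to zero.} Otherwise one of the two limits, $\psi_\infty$, is nonzero and decays exponentially. Cutting it off at a distance $\ell/2$ from its end gives a spinor $\varphi$ for which $(D_\beta-k_*)\varphi$ is exponentially small. Since $k-k_*>\ell^{-2}$, it follows that $\langle\varphi,\psi\rangle\to0$. This contradicts $\langle\varphi,\psi\rangle\to\|\psi_\infty\|^2$.

\emph{The fast amplitudes tend to zero for most $\ell$.} By Eq.~\eqref{Green}, a solution of a half-infinite problem carries no current. The wave $e^{ip_*x}\chi_*$ has zero velocity, and cross terms oscillate. Averaging the current over $x$ thus gives $\sum_jv_j|a_j|^2=0$, where $v_j$ are the velocities of the fast waves. So, among all solutions of the above form, the outgoing fast amplitudes vanish whenever the incoming ones do, and they are a linear function of the incoming ones.

We extend these two linear maps to matrices $S_L$ and $S_R$, which do not depend on $\ell$. Let $P_>$ and $P_<$ be the diagonal matrices of the positive and negative fast momenta at $k_*$, and $a_>$, $a_<$ the corresponding amplitudes. Since $\ell\,[p_j(k)-p_j(k_*)]\to0$,
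\[
a_>=S_La_<+o(1),\qquad e^{iP_<\ell}a_<=S_Re^{iP_>\ell}a_>+o(1).
\]
The fast amplitudes therefore tend to zero along every sequence on which
\[
\Delta(\ell)=\det\big(1-S_Le^{-iP_<\ell}S_Re^{iP_>\ell}\big)
\]
stays away from zero. Now $\Delta$ equals one plus finitely many exponentials with positive frequencies, so it is a nonzero trigonometric polynomial. By Weyl's equidistribution theorem, the upper density of $\{|\Delta|<\eta\}$ tends to zero with $\eta$. We take the set $\{|\Delta(\ell)|\ge\eta(\ell)\}$, with $\eta(\ell)\to0$ sufficiently slowly.

On this set the $a_\pm$ terms in Eq.~\eqref{waves} have a squared norm of order $\ell$, and the rest of $\psi$ has squared norm $o(\ell)$. Since $\chi_\pm\to\chi_*$, Eq.~\eqref{scar} follows.
\end{proof}

\section{Haldane Graphene Billiards}

\subsection{Short review of the critical Haldane model}

Let $\bm a_j$, $j=1,2,3$, be the unit vectors from a site of sublattice $A$ to its neighbors on sublattice $B$, and $\delta_j$ the same vectors written as complex numbers. Let $\bm b_j$ be $\sqrt3\,\bm a_j$ rotated by $\pi/2$. The model has the hoppings $t_1>0$ and $it_2$ and the onsite potentials $\pm M$, with $M=3\sqrt3\,t_2>0$~\cite{ND,DNC}. We measure the quasimomentum $\q$ from the gapless Dirac point, divide by the Fermi velocity $3t_1/2$, and absorb a constant phase on sublattice $B$. With $\tau=M/3t_1$ the Hamiltonian is
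\begin{equation}
H(\q)=\begin{pmatrix}W&F\\F^*&-W\end{pmatrix},\qquad
F=-\frac{2i}3\sum_j\delta_j^*e^{i\q\cdot\bm a_j},\qquad
W=\frac{4\tau}{3\sqrt3}\sum_j\Big[\frac{\sqrt3}2-\sin\Big(\frac{2\pi}3+\q\cdot\bm b_j\Big)\Big].
\label{H}
\end{equation}
In real space, $e^{i\q\cdot\bm a}$ acts as the shift $\psi(\x)\mapsto\psi(\x+\bm a)$.

Expansion gives $H(\q)=\bm\sigma\cdot\q+O(q^2)$. The sines of three angles that add up to $2\pi$ have a sum of at most $3\sqrt3/2$. This maximum is nondegenerate and is attained only if all angles equal $2\pi/3$ modulo $2\pi$. Hence $W\ge c_0\sum_j|e^{i\q\cdot\bm b_j}-1|^2$ with $c_0>0$. Since $H^2=W^2+|F|^2$, the matrix $H(\q)$ is invertible unless $\q$ is a reciprocal lattice vector. Moreover,
\begin{equation}
\mathrm{Re}\langle\sigma_z\psi,H\psi\rangle=\langle\psi,W\psi\rangle\ge c_0\,\mathcal E(\psi),\qquad
\mathcal E(\psi)=\sum_j\|\psi(\cdot+\bm b_j)-\psi\|^2 .
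\label{energy}
\end{equation}
This inequality holds for wave functions supported on any set of sites, and so it controls edges of arbitrary atomic structure. Below, the constants $C$ may depend on $\tau$ and $\Omega$.

\subsection{Boundary condition at a straight edge of the HGB}

We call $\n$ rational if it is perpendicular to a nonzero lattice vector, and irrational otherwise. Consider wave functions $\Phi(z)$ that depend only on the depth $z=\mathrm{const}-\n\cdot\x$ below the edge. On them $H$ acts as a difference operator $H_{\n}$. It multiplies $\hat\Phi(\xi)=\int e^{-i\xi z}\Phi\,dz$ by $H(-\xi\n)$ and obeys Eq.~\eqref{energy}, with shifts by $-\n\cdot\bm b_j$. The \emph{edge problem} is
\begin{equation}
H_{\n}\Phi=0\quad(z>0),\qquad\Phi=0\quad(z<0),
\label{edge}
\end{equation}
where $\int_0^Z|\Phi|^2dz$ may grow at most like a power of $Z$.

For irrational $\n$ the depths of the sites are dense, and $z$ is a real variable. For rational $\n$ the sites form rows, and $z$ runs over the depths of the rows. Integrals then mean sums multiplied by the spacing of the rows of one sublattice. In this case the problem also depends on the termination, that is, on the sublattice of the outermost row.

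The function $r=H_{\n}\Phi$ is supported in $[-\sqrt3,0]$. We define the \emph{tail} $u\in\mathbb C^2$ of $\Phi$ by
\begin{equation}
i\sigma_nu=\int r\,dz .
\label{tail}
\end{equation}
Tails of boundary layers in irrational directions play the same role in the homogenization of second-order elliptic equations~\cite{GVM}. At least one $|\n\cdot\bm b_j|$ is $3/2$ or larger. Summing differences from the empty side therefore gives, for any $\Phi$ that vanishes on $z<0$,
\begin{equation}
\int_0^Z|\Phi|^2dz\le CZ^2\mathcal E(\Phi),\qquad Z\ge1 .
\label{Poincare}
\end{equation}

\begin{lemma}\label{L1}
The solutions of Eq.~\eqref{edge} form a one-dimensional space. They satisfy $\mathcal E(\Phi)\le C|u|^2$, and their tails obey Eq.~\eqref{BC} with a number $\beta(\n)\in[1/C,C]$. The constant is independent of $\n$.
\end{lemma}

\begin{proof}
Let $\n$ be irrational. The line $\xi\n$ meets the reciprocal lattice only at the origin. So $H(-\xi\n)=\xi h(\xi)$, where $h$ is smooth and invertible everywhere, and $h(0)=-\sigma_n$. Let $\Phi$ be a solution. We smooth $\Phi$ and $r$ by multiplying their transforms by $\omega(\delta\xi)$, where $\omega\in C_c^\infty$ and $\omega(0)=1$.

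The derivative $g$ of the smoothed function $\Phi_\delta$ has the transform $\hat g=ih^{-1}\hat r_\delta\in C_c^\infty$, and $\hat g(0)=u$. Since $\Phi_\delta$ vanishes at $-\infty$, we have $\hat\Phi_\delta=\mathcal P\,\hat g/(i\xi)+\pi u\,\delta(\xi)$, where $\mathcal P$ denotes the principal value. For $X=1$ and $X=\sigma_z$, Parseval's formula gives
\begin{equation}
\langle X\Phi_\delta,r_\delta\rangle=\frac1{2\pi}\mathcal P\!\int\frac{\hat g^\dagger XH(-\xi\n)\hat g}{\xi^2}\,d\xi+\frac i2u^\dagger X\sigma_nu .
\label{Parseval}
\end{equation}
As $\delta\to0$, $\Phi_\delta\to\Phi$ and $r_\delta\to r$ in mutually dual, polynomially weighted $L^2$ spaces. The left side thus tends to $\langle X\Phi,r\rangle$, which is zero because the supports are disjoint. The imaginary part for $X=1$, and the real part for $X=\sigma_z$ together with Fatou's lemma, yield
\[
u^\dagger\sigma_nu=0,\qquad u^\dagger\sigma_tu\ge2c_0\,\mathcal E(\Phi).
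\]
Equations~\eqref{tail} and~\eqref{Poincare} give $|u|^2\le C\mathcal E(\Phi)$. This proves Eq.~\eqref{BC} and the bounds, and shows that $u$ determines $\Phi$. The tails form a linear space on which the form $u^\dagger\sigma_nu$ vanishes, so its dimension is at most one.

To construct a solution, take a unit vector $w$ with $\sigma_nw=w$ and put $w_\eta=e^{-\eta z}w$ for small $\eta>0$. Then $(H_{\n}+i\eta)w_\eta=O(\eta^2)e^{-\eta z}$. The restriction of $H_{\n}$ to $L^2(0,\infty)$ is self-adjoint. Hence there is a $\Phi_\eta$ in this space with $(H_{\n}-i\eta)\Phi_\eta=\eta w_\eta$ for $z>0$ and $\|\Phi_\eta\|^2\le C/\eta$. Equation~\eqref{energy} gives $\mathcal E(\Phi_\eta)\le C$. By Eq.~\eqref{Poincare}, a subsequence converges weakly on bounded intervals to a solution $\Phi$ of Eq.~\eqref{edge}.

Let $r_\eta$ be the part of $H_{\n}\Phi_\eta$ on $z<0$. Pairing with $w_\eta$ on the whole line gives
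\[
\eta\int_0^\infty|w_\eta|^2dz+\langle w_\eta,r_\eta\rangle=\langle(H_{\n}+i\eta)w_\eta,\Phi_\eta\rangle=O(\eta).
\]
Therefore $w^\dagger\int r\,dz=-\frac12$, and $\Phi\ne0$.

For rational $\n$ the same proof applies with Fourier series. The symbol has a single zero per period, $g$ is the first difference of $\Phi$, and no smoothing is needed.
\end{proof}

The zigzag directions are $\n=\pm\bm a_j$. We define $\beta_0\in(0,1)$ by
\begin{equation}
\frac1{\beta_0}-\beta_0=\frac1\tau,\qquad\text{that is,}\qquad\beta_0=\frac{2\tau}{1+\sqrt{1+4\tau^2}} .
\label{beta0}
\end{equation}

\begin{lemma}\label{L2}
(a) On the set of irrational directions, $\beta$ is continuous and invariant under rotation by $2\pi/3$, and $\beta(-\n)=1/\beta(\n)$.

(b) In a zigzag direction, $\beta=\beta_0$ if the outermost row belongs to $A$, and $\beta=1/\beta_0$ if it belongs to $B$.

(c) If $\n\to\pm\bm a_j$ through irrational directions, then $\beta(\n)\to\beta_0^{\pm1/3}$.
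\end{lemma}

\begin{proof}
(a) A rotation by $2\pi/3$ leaves $W$ unchanged and multiplies $F$ by a phase. Since $\sigma_yH(\q)^*\sigma_y=-H(\q)$, the function $\sigma_y\Phi^*$ solves the edge problem for $-\n$, with the sublattices interchanged. This gives the two symmetries.

Now let irrational directions $\n$ tend to some $\n_0$, and normalize $|u|=1$. By Lemma~\ref{L1} and Eq.~\eqref{Poincare}, a subsequence of the solutions converges weakly on bounded intervals. The limit $\Phi$ solves Eq.~\eqref{edge} for $\n_0$, with $z$ a real variable. The entire functions $\hat r$ converge locally uniformly, so the tails converge. For irrational $\n_0$ this proves continuity.

(b) By the symmetries it suffices to take $\n=-\bm a_1$. We solve the row equations by exponentials, as is done for edge states~\cite{Doh}. The rows alternate between $A$ and $B$, and we number them $l=1,2,\dots$ from the edge. Let $y_l$ be $\Phi_1$ on an $A$ row and $\Phi_2/(ie^{i\alpha})$ on a $B$ row. On both sublattices Eq.~\eqref{edge} becomes
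\[
\tau(2y_l-y_{l+2}-y_{l-2})=y_{l+1}-y_{l-1},\qquad y_0=y_{-1}=0 .
\]
The solution is $y_l=1-\beta_0^l$ for even $l$ and $y_l=\beta_0^{-1}-\beta_0^l$ for odd $l$. By the proof of Lemma~\ref{L1}, the tail is its limit for $l\to\infty$.

(c) Take $\n_0=-\bm a_1$ and the limit $\Phi$ from (a). For an offset $o\in(0,\frac32)$, the $A$ rows lie at the depths $o+\frac32\mathbb Z$ and the $B$ rows at $o+1+\frac32\mathbb Z$. For almost every $o$, the restriction of $\Phi$ to these depths solves the problem of (b). Its tail $u(o)$ therefore obeys Eq.~\eqref{BC} with
\[
\beta(o)=\beta_0\quad(0<o<\tfrac12),\qquad\beta(o)=\beta_0^{-1}\quad(\tfrac12<o<\tfrac32).
\]
Put $\xi_m=4\pi m/3$ and $U_m=\mathrm{diag}(1,e^{i\xi_m})$. By Eq.~\eqref{tail}, $u(o)$ is square integrable and its Fourier coefficients satisfy $i\sigma_{n_0}u^{(m)}=U_m\hat r(\xi_m)$. In particular, $u^{(0)}$ is the limit of the tails.

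The tilt constrains the other coefficients. The vector $\bm G_m=-\xi_m\n_0$ belongs to the reciprocal lattice, and $H(\bm G_m+\q)=U_m^{-1}H(\q)U_m$. Before taking the limit, write $-\xi\n=\bm G_m-\zeta\n+\kappa\bm t$, where $\kappa=\xi_m\,\n_0\cdot\bm t$ is small and, for $m\ne0$, nonzero. To leading order $\det H=-(\zeta^2+\kappa^2)$, so the determinant has a zero at $\zeta=-i|\kappa|(1+o(1))$. There $\mathrm{Im}\,\xi<0$, so $\hat\Phi$ is finite. As $H$ is traceless, $H\hat r=H^2\hat\Phi=0$ at this point. Dividing by $|\kappa|$ and passing to the limit, we obtain
\[
(i\sigma_n+\mathrm{sgn}\kappa\;\sigma_t)\,\sigma_nu^{(m)}=0,\qquad\text{that is,}\qquad\sigma_zu^{(m)}=\mathrm{sgn}\kappa\;u^{(m)} .
\]
Along a subsequence $\n_0\cdot\bm t$ has a fixed sign. We take it positive; otherwise the roles of positive and negative frequencies are interchanged. Then $u_1(o)$ contains only frequencies $m\ge0$, and $u_2(o)$ only frequencies $m\le0$.

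This is a scalar Riemann--Hilbert problem, which we solve by the classical factorization. Write $\ln\beta(o)=\overline{\ln\beta}+\phi+\phi^*$, where the bar denotes the mean and $\phi$ contains the frequencies $m>0$. The real part of $\phi$ is bounded. So $e^{\pm\phi}$ are bounded, contain only frequencies $m\geq0$, and have mean one. The BC becomes
\[
u_2e^{-\phi^*}=ie^{i\alpha}e^{\overline{\ln\beta}}\,u_1e^{\phi}.
\]
Taking the mean of both sides shows that $u^{(0)}$ obeys Eq.~\eqref{BC} with the geometric mean $e^{\overline{\ln\beta}}=\beta_0^{1/3}\beta_0^{-2/3}=\beta_0^{-1/3}$.
\end{proof}

\subsection{Continuum limit of the HGB}

Let $\Omega$ be a bounded Lipschitz domain whose boundary consists of finitely many $C^2$ arcs. We assume that each arc either has an irrational normal almost everywhere or is a straight segment with rational normal. The first alternative holds whenever the curvature is nonzero almost everywhere. The full and the quarter stadium are thus included, for any orientation of the lattice.

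The HGB consists of all sites in $\Omega$ of a lattice with bond length $\e$. Its Hamiltonian $H_\e$ is the restriction of $H/\e$ to these sites. As $\e\to0$ we keep $\tau$, the orientation of the lattice and the termination of each rational segment fixed. Otherwise the lattice may be shifted arbitrarily.

We regard a lattice function as a spinor in $L^2(\mathbb R^2)$ whose two components are constant on the Wigner--Seitz cells of the two sublattices. These cells have the area $\mathcal A\e^2$, with $\mathcal A=3\sqrt3/2$. Resolvents are extended by zero to $L^2(\mathbb R^2)$.

\begin{theorem}\label{T2}
Let $M>0$ be arbitrary, and let $\beta(s)=\beta(\n(s))$ be given by Lemma~\ref{L1}. Then $D_\beta$ is self-adjoint with compact resolvent, and
\[
\big\|(H_\e\mp i)^{-1}-(D_\beta\mp i)^{-1}\big\|\to0\qquad(\e\to0).
\]
Hence, in every bounded interval whose ends are not eigenvalues of $D_\beta$, the eigenvalues of the HGB converge with their multiplicities to those of the DB, and the spectral projections converge in norm.
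\end{theorem}

\begin{proof}
Let $\lambda=\pm i$ and $(H_\e-\lambda)\psi_\e=f_\e$, where $f_\e$ converges weakly to $f$. We show that $\psi_\e$ converges strongly to a solution of $(D_\beta-\lambda)\psi=f$.

\emph{Bounds near the boundary.} We have $\|\psi_\e\|\le C$. Equation~\eqref{energy} gives $\e\,\mathcal E(\psi_\e)\le C$, where $\mathcal E$ is computed with plain sums over the sites. We cover $\partial\Omega$ by finitely many Lipschitz charts. In each there is a lattice vector along which every site within $Z\e$ of $\partial\Omega$ leaves $\Omega$ in at most $CZ$ steps. Summing differences along these paths yields, for every $Z\ge1$ and all sufficiently small $\e$,
\begin{equation}
\e\sum_{\mathrm{dist}(\x,\partial\Omega)\le Z\e}|\psi_\e(\x)|^2\le CZ^2 .
\label{layer}
\end{equation}
On the infinite lattice, therefore,
\begin{equation}
H\psi_\e=\e(\lambda\psi_\e+f_\e)+r_\e,\qquad\e\sum_{\x}|r_\e(\x)|^2\le C,
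\label{whole}
\end{equation}
where $r_\e$ lives on the removed sites within $\sqrt3\,\e$ of $\Omega$.

\emph{Compactness.} Put $\hat\rho(\q)=\e\sum r_\e(\x)e^{-i\q\cdot\x}$. A disk of radius $R\ge\e$ contains at most $CR/\e$ sites of the support of $r_\e$. Bounding the indicator function of $|\q|\le Q$ by a Gaussian, we find for $1\le Q\le C/\e$
\[
\int_{|\q|\le Q}|\hat\rho|^2d^2q\le C\e^2Q^2\sum_{\x,\x'}|r_\e(\x)||r_\e(\x')|\,e^{-Q^2|\x-\x'|^2/4}\le CQ .
\]
In the Brillouin zone centered at the Dirac point, $\|H(\e\q)^{-1}\|\le C/(\e|\q|)$. Equation~\eqref{whole} then gives $|\hat\psi_\e|\le C(|\hat\psi_\e|+|\hat f_\e|+|\hat\rho|)/|\q|$ for the lattice Fourier transforms. Summing over dyadic rings, we obtain $\int_{|\q|>Q}|\hat\psi_\e|^2d^2q\le C/Q$. Since the supports are bounded, the Kolmogorov--Riesz criterion provides a subsequence that converges in $L^2$ to some $\psi$ supported in $\overline\Omega$.

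\emph{Distribution of the boundary sites.} We now adapt the two-scale convergence of boundary layers~\cite{AC} to the lattice. Near a compact part of the interior of an arc, let $s(\x)$ be the foot point of $\x$, and let $\e z(\x)$ be its signed distance from the arc, positive inside. For each sublattice we define the measure
\[
m_\e=\e\mathcal A\sum_{\x}\delta_{(s(\x),z(\x))}.
\]
Comparing areas gives $m_\e(J\times[-Z,Z])=|J|\,(2Z+O(1))+o(1)$ for every interval $J$. Every local weak limit thus has the form $ds\,m_s(dz)$.

Translation by $\e\bm b_j$ preserves the sublattice, and it changes $(s,z)$ by $(0,-\n(s)\cdot\bm b_j)+o(1)$. So for almost every $s$, the measure $m_s$ is invariant under these shifts. For irrational $\n(s)$ they generate a dense group, and $m_s$ is a multiple of Lebesgue measure. The area count for $Z\to\infty$ fixes the multiple. On an arc of the first kind we conclude that $m_\e\to ds\,dz$, whatever the position of the lattice.

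On a rational segment we measure $z$ from the line midway between the outermost row and the first removed row. The limit is again $ds\,dz$, with the convention for rational directions stated below Eq.~\eqref{edge}.

\emph{The boundary layer solves the edge problem.} By Eq.~\eqref{layer} and the Cauchy--Schwarz inequality, a subsequence of the measures $\psi_\e m_\e$ converges to $\Phi(s,z)\,ds\,dz$, with $\int ds\int_{|z|\le Z}|\Phi|^2dz\le CZ^2$. Thus $\int(1+|z|)^{-4}|\Phi|^2dz$ is finite for almost every $s$. Clearly $\Phi=0$ for $z<0$.

Moving the shifts in $H$ onto a continuous test function shows that $(H\psi_\e)m_\e\to H_{\n(s)}\Phi\,ds\,dz$. The first term on the right of Eq.~\eqref{whole} has squared norm $O(\e)$ with respect to $m_\e$. Hence
\begin{equation}
r_\e m_\e\to H_{\n(s)}\Phi\,ds\,dz .
\label{rlimit}
\end{equation}
The left side is supported in $-2\le z\le0$. So $\Phi(s,\cdot)$ solves Eq.~\eqref{edge} for almost every $s$. Its tail $u(s)$ belongs to $L^2(\partial\Omega)$, and by Lemma~\ref{L1} it obeys Eq.~\eqref{BC} with $\beta(\n(s))$.

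\emph{Identification of the limit.} For a smooth spinor $\varphi$ sampled on the lattice, $H\varphi/\e=D\varphi+O(\e)$. We pair Eq.~\eqref{whole} with $\varphi/\e$ and use Eqs.~\eqref{rlimit} and~\eqref{tail}. Neighborhoods of size $\eta$ of the end points of the arcs contribute only $O(\sqrt\eta)$, by the bound on $r_\e$. The result is
\[
\langle D\varphi,\psi\rangle=\langle\varphi,\lambda\psi+f\rangle+i\oint\varphi^\dagger\sigma_nu\,ds .
\]
By Eq.~\eqref{Green}, $\psi$ has the boundary value $u$ and solves $(D_\beta-\lambda)\psi=f$.

Since $f\in L^2(\Omega)$ is arbitrary, both operators $D_\beta\mp i$ are onto, and the symmetric operator $D_\beta$ is self-adjoint. The limit $\psi$ is therefore unique, and the whole sequence converges.

We have shown for the resolvents that $R_\e f_\e\to Rf$ strongly whenever $f_\e\to f$ weakly. If $f_j\to0$ weakly, choose $\e_j\to0$ with $\|(R_{\e_j}-R)f_j\|\to0$. Then $Rf_j\to0$, so $R$ is compact. Finally, any sequence of unit vectors $f_\e$ has a weakly convergent subsequence, along which $(R_\e-R)f_\e\to0$. This is convergence in norm.
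\end{proof}

\subsection{Scarred eigenstates of the stadium HGB and GB}

For every $M>0$, the limit of a stadium HGB has \emph{no eigenspinor in common with the NB}. The same holds for every domain in Theorem~\ref{T2} that has a zigzag segment, or a point with a zigzag normal on an arc of the first kind. Indeed, by Lemma~\ref{L2}(b) or (c), $\beta\ne1$ almost everywhere on some open piece of the boundary. A common eigenspinor obeys two different BCs there, so its boundary value vanishes on that piece. Its extension by zero then solves the Dirac equation across the piece. It is analytic and hence vanishes identically. For the values $M=0.3$, $t_1=1$ of Ref.~\cite{DNC}, Eq.~\eqref{beta0} gives $\beta_0\simeq0.099$ and $\beta_0^{1/3}\simeq0.46$, both far from one.

Now let the straight sides run along a zigzag direction, as in Ref.~\cite{DNC}, and let $N$ be the number of atomic rows across the stadium. If both sides are ordinary zigzag edges, $N$ is even. For even $N$ the two outermost rows belong to different sublattices. By Lemma~\ref{L2}(b) the sides then have reciprocal parameters, and Sec.~\ref{SecDB} applies with
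\begin{equation}
\tan\theta=\beta_0^{\pm1},\qquad c=\pm\frac1{\sqrt{1+4\tau^2}} .
\end{equation}
The sign is fixed by the sublattice of the lowest row. Equations~\eqref{Nbbo} and~\eqref{star} show that the leading BBO term and the leading BBO wavenumbers are those of the NB, for every $M$. This accounts for the numerical observation in Ref.~\cite{DNC}.

On the semicircles $\beta$ depends only on $\n$, and so not on $\ell$. We may thus combine Theorems~\ref{T1} and~\ref{T2}. For large $\ell$ in a set of density one, and all sufficiently fine lattices, the HGB has individual eigenstates that are arbitrarily close to the scar in Eq.~\eqref{scar}.

These scars differ from those of the NB in two ways. First, they carry the longitudinal momentum $p_*\simeq c$ relative to the Dirac point, so that both peaks of their momentum distribution are displaced towards the same end of the stadium. Second, their spinor is rotated with respect to that of the NB. By Eq.~\eqref{star},
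\begin{equation}
\big|\langle\chi_*^{NB},\chi_*^{HGB}\rangle\big|^2=\cos^2\Big(\theta-\frac\pi4\Big)+O(n^{-1})=\frac12+\frac{\tau}{\sqrt{1+4\tau^2}}+O(n^{-1}).
\label{overlap}
\end{equation}
This bounds the squared overlap of the two scars, whatever their envelopes. For $M=0.3$, $t_1=1$ the leading term is $0.598$, and $|c|\simeq0.98$.

For comparison we recall the known spectrum of a zigzag graphene ribbon~\cite{BF}. At the longitudinal momentum of a Dirac point it is a uniform chain of $N$ sites, with the energies $2t_1\cos[j\pi/(N+1)]$. Near zero energy, and in our units, this gives $k\simeq(n+\frac12)\pi$ for even $N$ and $k\simeq n\pi$ for odd $N$. For the HGB with odd $N$, Eq.~\eqref{equal} and Lemma~\ref{L2}(b) give $k=n\pi\pm\arctan2\tau$.

On the same lattice, the BBO wavenumbers of the GB and the HGB thus agree for even $N$, and differ by $\arctan2\tau\simeq0.20$ for odd $N$. Those of the NRQB and the NB differ by $\pi/2$. The phase difference between the GB and the HGB reported in Ref.~\cite{DNC} can therefore not come from identically terminated straight sides. Possible causes are different terminations, or the shift of the energy origin that is applied there when edge states are discarded. We have not reanalyzed those data, and this remark does not concern the level statistics found in that work.

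\section{Conclusions and Discussion}

We have proved that an HGB with curved boundary converges to a relativistic billiard, level by level and state by state, for every fixed onsite potential. On the curved parts, the atomic details of the edge enter the limit only through the function $\beta(\n)$. This function is determined by the edge problem~\eqref{edge}, and its values at the zigzag directions and its limits towards them are explicit.

The result establishes the relativistic nature of the eigenstates of the HGB that was proposed in Refs.~\cite{ND,DNC}, and it corrects their identification with those of the NB. Opposite edges have reciprocal parameters, whose effects cancel in the phase of a BBO. The leading BBO term of the spectral density therefore cannot distinguish the two billiards. The sublattice-resolved wave functions and the momentum $p_*$ can.

Several questions remain open. Theorem~\ref{T2} gives no rate of convergence and does not cover the GB, for which the constant $c_0$ in Eq.~\eqref{energy} vanishes. We have no closed expression for $\beta(\n)$ in a general direction. Theorem~\ref{T1} requires a stadium that is long for the given $n$. At the aspect ratio of Ref.~\cite{DNC}, Theorem~\ref{T2} and the semiclassical formula~\eqref{Nbbo} apply, but we have not proved that individual scars persist as $n\to\infty$.

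\end{document}
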